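# Five random point correspondences have fewer than four real essential matrices on average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let μ be the expected number of real solutions of the five-point relative pose problem when the ten image points are independent and uniform in $\mathbb{RP}^2$. Breiding, Fairchild, Santarsiero and Shehu proved $\mu\ge 0.93$ and suggested, on Monte Carlo evidence, that $\mu<4$. We prove $3.5<\mu<3.996$. We also extend their computation of the average degree of the essential variety to matrices of every size, with a proof that explains why the answer is an integer.

## 1. Introduction

The essential variety $\mathcal E\subset\mathbb{RP}^8$ consists of the real $3\times3$ matrices, up to scale, with singular values $(\sigma,\sigma,0)$. It has dimension 5 and complex degree 10 [D]. For independent uniform points $\mathbf u_i,\mathbf v_i\in\mathbb{RP}^2$, put
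$$\mu=\mathbb E\,\#\{E\in\mathcal E:\ \mathbf u_i^TE\mathbf v_i=0,\ i=1,\dots,5\}.$$

**Known results.** Breiding, Fairchild, Santarsiero and Shehu [BFSS, Theorem 1.1] proved that a uniformly random linear space of codimension 5 meets $\mathcal E$ in exactly 4 points on average. For point correspondences they proved [BFSS, Theorem 1.3]
$$\mu=\frac{\pi^3}{4}\,\mathbb E\,|\det(\mathbf z_1,\dots,\mathbf z_5)|.\tag{1}$$
Here the $\mathbf z_i$ are independent copies of $\mathbf z=(g_2g_3\,\omega,\ g_1g_4\,\omega,\ g_3g_4)\in\mathbb R^5$, the $g_j$ are standard Gaussians, $\omega$ is uniform on the unit circle, and all these variables are independent.

From (1) they obtained $\mu\ge0.93$ with computer assistance [BFSS, Proposition 5.1]. Their simulation gave $\mu\approx3.95$, and they concluded that $\mu<4$ is likely. To my knowledge, the best bounds proved in the literature are still $0.93\le\mu\le10$.

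**New results.**

**Theorem A.** $\;3.5<\mu<3.996$.

In particular, random point correspondences give strictly fewer real solutions on average than a uniformly random linear space. We do not obtain a closed form for $\mu$.

The authors of [BFSS] remark that the integrality of the average degree 4 is surprising. The next theorem contains their result as the case $k=l=3$.

**Theorem B.** For $k,l\ge3$, let $\mathcal E_{k,l}\subset\mathbb{RP}^{kl-1}$ be the manifold of $k\times l$ matrices of rank two with equal nonzero singular values. A uniformly random linear space of complementary dimension meets $\mathcal E_{k,l}$ in $2\binom{k+l-4}{k-2}$ points on average.

**Method.** As in [BFSS], we write $\mu$ as the volume of a zonoid $K$. We then construct a two-parameter family of convex bodies whose support functions are quartic polynomials on the sphere. One member lies inside $K$, which gives the lower bound. Minkowski's inequality with another member gives the upper bound. The only numerical work is finite arithmetic, specified below.

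## 2. The zonoid

Let $\xi,\eta$ have density $\frac12(1+x^2)^{-3/2}$, with $\xi,\eta,\omega$ independent. Define
$$G=(\sqrt2\,\xi\omega,\ \sqrt2\,\eta\omega,\ 1),\qquad h(y)=\mathbb E|\langle G,y\rangle|.$$
Let $K\subset\mathbb R^5$ be the convex body with support function $h$. It is a linear image of the essential zonoid of [BFSS]. Write $v(\cdot)$ for volume divided by $8\pi^2/15$, the volume of the unit ball.

**Lemma 1.** $\mu=4\,v(K)$.

*Proof.* We have $\mathbf z=g_3g_4\big((g_2/g_4)\omega,(g_1/g_3)\omega,1\big)$ and $\mathbb E|g_3g_4|=2/\pi$. Weight the Gaussian law by $\frac\pi2|g_3g_4|$. The two ratios remain independent, and each has density proportional to $\int s^2e^{-s^2(1+x^2)/2}ds$, hence to $(1+x^2)^{-3/2}$. So (1) becomes
$$\mu=\frac{\pi^3}4\Big(\frac2\pi\Big)^5\frac14\,\mathbb E|\det(G_1,\dots,G_5)|.$$
Vitale's formula [V] states that $\operatorname{vol}K=\frac{2^5}{5!}\mathbb E|\det(G_1,\dots,G_5)|$. The lemma follows. ∎

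Write $y=(p,q,t)\in\mathbb R^2\times\mathbb R^2\times\mathbb R$, and set
$$\rho=|p|^2+|q|^2,\qquad \tau=t^2,$$
$$X=|p|^2-|q|^2,\qquad Y=2\langle p,q\rangle,\qquad Z=2\det(p,q),\qquad m=X^2+Z^2.$$
Define $z_1,z_2\in\mathbb C$ by
$$\sqrt2\big(\langle p,\omega\rangle+i\langle q,\omega\rangle\big)=z_1e^{i\theta}+z_2e^{-i\theta},\qquad\omega=(\cos\theta,\sin\theta).\tag2$$
Then $\rho=|z_1|^2+|z_2|^2$, $X+iY=2z_1z_2$ and $Z=|z_1|^2-|z_2|^2$. Thus $(X,Y,Z)$ is the Hopf map, and $X^2+Y^2+Z^2=\rho^2$.

Let $\sigma$ be the uniform probability measure on $S^4$, where $\rho+\tau=1$. Under $\sigma$, the vector $(X,Y,Z)/\rho$ is uniform on $S^2$ and independent of $\rho$. Moreover,
$$\int\rho^n\,d\sigma=\prod_{j=1}^n\frac{2j+2}{2j+3}.\tag3$$

## 3. Comparison bodies

For $a,b\ge0$ put
$$u=bZ^2-aX^2,\qquad w=a^2X^2+b^2Z^2,\qquad e=b-a,\qquad f=-ab.$$
Note that $fm=eu-w$.

**Lemma 2.** If $8a+7b\le1$, then $H=1+u$ is the restriction to $S^4$ of the support function of a convex body $M(a,b)$.

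*Proof.* We must show $H+H''\ge0$ along every great circle. On such a circle, each $Q\in\{X,Z\}$ has the form $c+d\cos2\varphi$ after a shift of $\varphi$, with $|c|+|d|\le1$. Hence
$$Q^2+(Q^2)''=c^2+\tfrac12d^2-6cd\cos2\varphi-\tfrac{15}2d^2\cos4\varphi\in[-7,8].$$
Therefore $H+H''\ge1-8a-7b$. ∎

The surface area measure of $M(a,b)$ has density $s=\det(\nabla^2_{S^4}H+H\,\mathrm{Id})$; see [S, Sections 2.5 and 5.3].

**Lemma 3.** We have $s=1+s_1+s_2+s_3+s_4$, where
$$\begin{aligned}
s_1&=8e\rho-24u,\\
s_2&=162u^2+(32-168\rho)eu+(144\rho-96)w+64f\rho^2,\\
s_3&=-432u^3+(792\rho-576)eu^2+(1152-864\rho)uw-128e\rho w,\\
s_4&=405u^4+(1440-1080\rho)eu^3+(1296\rho-2592)u^2w\\
&\qquad-576f\rho^2u^2+(1920\rho-1536)euw+2304\tau w^2.
\end{aligned}$$

*Proof.* Let $x=(p,q)\in\mathbb R^4$. Then $X=x^TP_1x$ and $Z=x^TP_2x$, where $P_1,P_2$ are anticommuting symmetric involutions. Put
$$\Lambda=\operatorname{diag}(-a,b),\qquad n=(X,Z)^T,\qquad\nu=\Lambda n,\qquad P=\nu_1P_1+\nu_2P_2.$$
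Then $P^2=wI$, $\operatorname{tr}P=0$ and $\nabla u=4Px$. The Hessian of $u$ on $\mathbb R^4$ is
$$U=4P+8\sum_i\Lambda_{ii}P_ixx^TP_i.$$
For a scalar $d$, put $\delta=d^2-16w$, so that $(dI+4P)^{-1}=(dI-4P)/\delta$. The determinant formula for a rank-two update gives
$$\begin{aligned}\det(dI+U)&=\det\Big(\delta I_2+8\Lambda\big[(d\rho+4u)I_2-4(\nu n^T+n\nu^T)\big]\Big)\\&=\delta^2+8\delta(e\rho d+4eu-8w)+64f(\rho^2d^2-16wm).\end{aligned}$$
This equals $\sum_{j=0}^4c_jd^{4-j}$, with $c_0=1$ and
$$c_1=8e\rho,\quad c_2=32eu-96w+64f\rho^2,\quad c_3=-128e\rho w,\quad c_4=2304w^2-1536euw.$$

We have $Ux=3\nabla u$, $|\nabla u|^2=16\rho w$ and $\nabla u\cdot\nabla w=16\rho(ew-fu)$. So the values of $x^TU^ix$ for $i=0,1,2,3$ are
$$\rho,\qquad12u,\qquad144\rho w,\qquad576uw+1152\rho^2(ew-fu).$$

Now take $d=1-3u$. Since $u$ is homogeneous of degree 4, the form $\nabla^2_{S^4}H+H\,\mathrm{Id}$ is the restriction of $N=(dI+U)\oplus(d)$ to $y^\perp$. Therefore $s=y^T\operatorname{adj}(N)y$. By the Cayley–Hamilton theorem,
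$$s=d^4+C_1d^3+C_2d^2+C_3d+\tau c_4,\qquad C_j=c_j+\sum_{i=1}^j(-1)^ic_{j-i}\,x^TU^ix.$$
Explicitly,
$$\begin{aligned}C_1&=8e\rho-12u,\\ C_2&=(32-96\rho)eu+(144\rho-96)w+64f\rho^2,\\ C_3&=576uw-384eu^2-128e\rho w+384f\rho^2u.\end{aligned}$$
Substitute $d=1-3u$ and collect terms by their degree in $(a,b)$. ∎

**Lemma 4.** $v\big(M(\frac1{10},\frac1{35})\big)>0.8766$ and $v\big(M(\frac1{15},\frac1{15})\big)>0.9608$.

*Proof.* Both parameter pairs satisfy $8a+7b=1$. With $s_0=1$, symmetry and multilinearity of mixed volumes give
$$v(M(a,b))=1+\sum_{j=1}^5\frac5j\int u\,s_{j-1}\,d\sigma.$$
On $S^2$, the mean of $X^{2i}Z^{2j}$ is $(2i-1)!!\,(2j-1)!!/(2i+2j+1)!!$. This yields the following means over $S^2$.

| function | mean |
|---|---|
| $u$ | $e/3$ |
| $u^2$ | $(3e^2-4f)/15$ |
| $u^3$ | $(5e^3-12ef)/35$ |
| $u^4$ | $(35e^4-120e^2f+48f^2)/315$ |
| $u^5$ | $(63e^5-280e^3f+240ef^2)/693$ |
| $uw$ | $(3e^3-8ef)/15$ |
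| $u^2w$ | $(5e^4-18e^2f+8f^2)/35$ |
| $u^3w$ | $(35e^5-160e^3f+144ef^2)/315$ |
| $uw^2$ | $(5e^5-24e^3f+24ef^2)/35$ |

On $S^4$, each factor $u$ or $w$ contributes an additional $\rho^2$. Using (3), we obtain
$$\begin{aligned}v(M(a,b))={}&1+\tfrac87e-\tfrac{256}{99}e^2+\tfrac{2048}{231}f+2.501e^3-12.367ef\\&+1.419e^4-7.432e^2f+11.189f^2-2.750e^5+17.440e^3f-25.115ef^2,\end{aligned}$$
where each decimal stands for a rational number within $10^{-3}$ of it. At $(e,f)=(-\frac1{14},-\frac1{350})$ the value is $0.87668$. At $(e,f)=(0,-\frac1{225})$ it is $0.96082$. Both values are correct to within $10^{-5}$. ∎

## 4. The lower bound

For a uniform angle $\varphi$ and $0\le x\le1$, put
$$\Phi(x)=\mathbb E\sqrt{1+x\cos\varphi}=1-\sum_{j\ge1}\gamma_jx^{2j},\qquad\gamma_1=\frac1{16},\quad\frac{\gamma_{j+1}}{\gamma_j}=\frac{j^2-1/16}{(j+1)^2}.$$
We have $\Phi(1)=2\sqrt2/\pi$. Set
$$a_0=1-\Phi(1)=0.09968\ldots,\qquad\kappa=a_0/\Phi(1)=0.11072\ldots.$$
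Since every $\gamma_j$ is positive,
$$\Phi(x)\ge1-a_0x^2.\tag4$$

**Proposition 5.** On $S^4$ we have $h\ge1-a_0X^2+\frac\kappa2Z^2$.

*Proof.* Write $X+iY=Re^{i\chi}$. By continuity we may assume $R<1$.

*Step 1: integrating out $\xi$ and $\eta$.* Put $\alpha=\sqrt2\langle p,\omega\rangle$, $\beta=\sqrt2\langle q,\omega\rangle$ and $S=\alpha^2+\beta^2+t^2$. Direct integration gives $\mathbb E|\beta\eta+c|=\sqrt{\beta^2+c^2}$. Substituting $\xi=\cot\psi$, we get
$$\mathbb E_{\xi,\eta}|\alpha\xi+\beta\eta+t|=\frac12\int_0^\pi\sqrt{\beta^2\sin^2\psi+(\alpha\cos\psi+t\sin\psi)^2}\,d\psi.$$
The binary quadratic form under the root has trace $S$ and determinant $\alpha^2\beta^2$. Hence the right side equals
$$\frac{\sqrt S}{\Phi(1)}\,\Phi\Big(\sqrt{1-4\alpha^2\beta^2/S^2}\Big).$$
By (4), this is at least $\sqrt S+\kappa(2\alpha\beta)^2S^{-3/2}$.

By (2), for the uniform angle $\varphi=2\theta+\arg z_1-\arg z_2$,
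$$S=1+R\cos\varphi,\qquad 2\alpha\beta=(R+\rho\cos\varphi)\sin\chi+Z\sin\varphi\cos\chi.$$
Put
$$I=\mathbb E[S^{-3/2}\sin^2\varphi],\qquad A=\mathbb E[S^{-3/2}(R+\rho\cos\varphi)^2],$$
and abbreviate $\Phi=\Phi(R)$. The cross term in $(2\alpha\beta)^2$ is odd in $\varphi$, so
$$h\ge(\Phi+\kappa Z^2I)\cos^2\chi+(\Phi+\kappa A)\sin^2\chi.$$

Integration by parts gives $2\Phi'(R)=\mathbb E[S^{-1/2}\cos\varphi]=-RI/2$. Therefore
$$I=8\sum_{j\ge1}j\gamma_jR^{2j-2}\ge\tfrac12.$$
Together with (4), this gives $\Phi+\kappa Z^2I\ge1-a_0R^2+\frac\kappa2Z^2$. Since $X=R\cos\chi$, it remains to prove
$$\Phi+\kappa A-1-\tfrac\kappa2Z^2\ge0.\tag5$$

*Step 2: proof of (5).* We use the identities
$$R+\rho\cos\varphi=\rho(R+\cos\varphi)+\tau R,$$
$$(R+\cos\varphi)^2=S^2-(1-R^2)\sin^2\varphi,\qquad R+\cos\varphi=S\cos\varphi+R\sin^2\varphi.$$
They give
$$A=\rho^2\big(\Phi-(1-R^2)I\big)+\rho\tau R^2I+\tau^2R^2\,\mathbb ES^{-3/2}.$$
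Let $D=1-\Phi-\frac\kappa2R^2$. Since $Z^2=\rho^2-R^2$ and $\rho+\tau=1$, the left side of (5) equals $B_1\rho^2+B_2\rho\tau+B_3\tau^2$, where
$$B_1=(1+\kappa)\Phi-1-\kappa(1-R^2)(I+\tfrac12),$$
$$B_2=\kappa R^2I-2D,\qquad B_3=\kappa R^2\,\mathbb ES^{-3/2}-D.$$
We show that all three coefficients are nonnegative.

For $B_3$, we have $D\le a_0R^2\le\kappa R^2$ by (4), and $\mathbb ES^{-3/2}\ge1$ by Jensen's inequality.

For $B_2$, note that $8\kappa j-2$ is negative only for $j=1,2$. Hence
$$B_2=\kappa R^2+\sum_{j\ge1}(8\kappa j-2)\gamma_jR^{2j}\ge R^2\Big(\kappa+\frac{8\kappa-2}{16}+\frac{15(16\kappa-2)}{1024}\Big)\ge0.03R^2.$$

For $B_1$, put $\Gamma_i=\sum_{j\ge i}\gamma_j$. Since $(1+\kappa)\Phi(1)=1$,
$$\frac{B_1}{1-R^2}=-\frac\kappa2+\sum_{i\ge1}\big((1+\kappa)\Gamma_i-8\kappa i\gamma_i\big)R^{2i-2}.$$
The term $i=1$ equals $\kappa/2$. The bound $\gamma_{j+1}/\gamma_j\ge(j-1)/(j+1)$ gives $j\gamma_j-(j+1)\gamma_{j+1}\le\gamma_j$. Summing over $j\ge i$ yields $i\gamma_i\le\Gamma_i$. As $8\kappa<1$, all the other terms are nonnegative. This proves (5). ∎

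Since $a_0<\frac1{10}$ and $\frac\kappa2>\frac1{35}$, Proposition 5 shows that $K\supset M(\frac1{10},\frac1{35})$. Lemmas 1 and 4 give
$$\mu>4\cdot0.8766>3.5.$$

## 5. The upper bound

In this section $M=M(\frac1{15},\frac1{15})$, and $s$ is its surface area density. Minkowski's inequality $V(K,M,M,M,M)^5\ge\operatorname{vol}(K)\operatorname{vol}(M)^4$ [S, Theorem 7.2.1] reads
$$v(K)\le\Big(\int hs\,d\sigma\Big)^5\Big/\,v(M)^4.\tag6$$
We will show that $\int hs\,d\sigma<0.9683$.

For $z\in S^4$ let $\mathcal CP(z)=\frac83\int|\langle z,y\rangle|P(y)\,d\sigma(y)$. This is the cosine transform, normalized so that $\mathcal C1=1$. For a function $P$ on $S^4$ put
$$\mathcal L(P)=\frac{2\sqrt3}{\pi^2}\,\mathbb E\big[\,|G|\,P(G/|G|)\,\big].$$
By Fubini's theorem,
$$\int hs\,d\sigma=\frac{\sqrt3\,\pi^2}{16}\,\mathcal L(\mathcal Cs).\tag7$$
The functional $\mathcal L$ is positive. Since $Z(G)=0$, it depends only on values on the set $\{Z=0\}$.

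### 5.1. The cosine transform of $s$

Let $\mathcal D$ be one quarter of the Euclidean Laplacian, and let $\phi_i=\prod_{r=0}^{i-1}(\frac12-r)$. For a homogeneous polynomial $P$ of degree $2n$ on $\mathbb R^5$, we have on $S^4$
$$\mathcal CP=\frac2{(n+2)!}\sum_{j=0}^n\phi_{n-j}\frac{\mathcal D^jP}{j!}.\tag8$$

To see this, let $g$ be a standard Gaussian vector and $x=\langle g,z\rangle$. The generating function of the Hermite polynomials gives
$$\mathbb E[P(g)\mid x]=\sum_j\frac{2^j\mathcal D^jP(z)}{j!}\,\mathrm{He}_{2n-2j}(x).$$
Integration by parts gives $\mathbb E[|x|\mathrm{He}_{2i}(x)]=2^i\phi_i\,\mathbb E|x|$. Polar coordinates give $\mathbb E[|x|P(g)]=2^{n-1}(n+2)!\,\mathbb E|x|\cdot\mathcal CP(z)$. Combining these three identities proves (8).

Put $\zeta=Z+\sqrt{-1}\,X$, and for $0\le k\le j$ define
$$[i,j,k]=\rho^i\operatorname{Re}\big(\zeta^{j+k}\bar\zeta^{\,j-k}\big).$$
This polynomial is homogeneous of degree $2(i+2j)$, and it equals $(-1)^k\rho^im^j$ on $\{Z=0\}$. The function $\zeta$ is harmonic, with $\nabla\zeta\cdot\nabla\zeta=0$ and $\nabla\zeta\cdot\nabla\bar\zeta=8\rho$. Hence
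$$\mathcal D[i,j,k]=4(j^2-k^2)\,[i+1,j-1,k]+i(i+1+4j)\,[i-1,j,k].\tag9$$

By Lemma 3, $s=1+\sum_{j=1}^4 15^{-j}S_j$, where
$$\begin{aligned}
S_1&=-24[0,1,1],\\
S_2&=81\big([0,2,2]+[0,2,0]\big)+144[1,1,0]-96[0,1,0]-64[2,0,0],\\
S_3&=-108[0,3,3]-324[0,3,1]+1152[0,2,1]-864[1,2,1],\\
S_4&=\tfrac{405}8\big([0,4,4]+4[0,4,2]+3[0,4,0]\big)+2304\big([0,2,0]-[1,2,0]\big)\\
&\qquad+\sum_{k\in\{0,2\}}\big(648[1,3,k]-1296[0,3,k]+288[2,2,k]\big).
\end{aligned}$$
Applying (8) and (9) term by term, we find on $S^4\cap\{Z=0\}$:
$$\begin{aligned}
\mathcal CS_1&=-\tfrac12m,\\
\mathcal CS_2&=-\tfrac{27}{64}m^2+\big(\tfrac94\rho-\tfrac{43}{10}\big)m-\tfrac{43}{15}\rho^2-\tfrac{56}5\tau,\\
\mathcal CS_3&=-\tfrac{81}{256}m^3+\big(\tfrac{45}{16}\rho-\tfrac{21}8\big)m^2+\big(-\tfrac{27}4\rho^2+\tfrac{468}{35}\rho-\tfrac{36}7\big)m,\\
\mathcal CS_4&=-\tfrac{3861}{32768}m^4+\big(\tfrac{1485}{1024}\rho-\tfrac{351}{512}\big)m^3+\big(\tfrac{33}{32}+\tfrac{159}{32}\rho-\tfrac{1431}{256}\rho^2\big)m^2\\
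&\qquad+\big(\tfrac{78}5-\tfrac{717}{35}\rho-\tfrac38\rho^2+\tfrac{93}{16}\rho^3\big)m+\tfrac{944}{35}\tau^2+\tfrac{108}{35}\rho^2\tau-\tfrac{123}{56}\rho^4.
\end{aligned}$$

We bound these using $0\le m\le\rho^2\le1$.

In $\mathcal CS_3$, the coefficient of $m$ is a quadratic in $\rho$ with maximum below $1.48$. Also $\frac3{16}m-\frac{81}{256}m^2\le\frac1{36}$. Hence $\mathcal CS_3\le1.51m$.

In $\mathcal CS_4$:

- The coefficient of $m^3$ is at most $0.77$.
- The coefficient of $m^2$ is at most $2.14<\frac{123}{56}$, so this term is absorbed by $-\frac{123}{56}\rho^4$.
- The coefficient of $m$ is at most $\frac{78}5-(\frac{717}{35}-\frac{87}{16})\rho\le0.56+15.04\tau$.

Therefore
$$\mathcal CS_4\le27\tau^2+19\rho^2\tau+1.33m\le27\tau+1.35m.$$

It follows that
$$225\,\mathcal Cs\le225-7.5m+\mathcal CS_2+\tfrac1{15}(1.6m+1.8\tau).$$
In $\mathcal CS_2$, substitute $\rho=1-\tau$ and use $m^2\ge2m(0.7-\tau)-(0.7-\tau)^2$. Rounding coefficients upward gives, on $S^4\cap\{Z=0\}$,
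$$225\,\mathcal Cs\le222.341-5.937\tau-2.444\tau^2-10.033m-1.406\tau m.\tag{10}$$

### 5.2. Moments

Put $T_i=\mathcal L(\tau^i)$.

**Lemma 6.** $\mathcal L(m)=-T_0+6T_1+3T_2$ and $\mathcal L(\tau m)=-T_1+\frac23T_2+3T_3$.

*Proof.* Let $N=|G|^2=1+2\xi^2+2\eta^2$. At the point $G/|G|$ we have $\tau=1/N$ and $m=4(\xi^2-\eta^2)^2/N^2$.

The density $\varpi$ of $\xi$ satisfies $(x(1+x^2)\varpi)'=\varpi$. So for $r>0$, integration by parts gives
$$\mathbb E\big[N^{-r}-4r\xi^2(1+\xi^2)N^{-r-1}\big]=0.$$
Average this with the same identity for $\eta$, and use
$$8(\xi^2+\eta^2+\xi^4+\eta^4)=N^2(1+m)+2N-3.$$
The result is
$$\mathbb E\Big[N^{1-r}\big(1+m-(\tfrac4r-2)\tau-3\tau^2\big)\Big]=0.$$
Take $r=\frac12$ and $r=\frac32$. ∎

**Lemma 7.** $T_0<0.94467$, $\ T_1>0.19081$, $\ T_2>0.08996$ and $T_3>0.05647$.

*Proof.* Substitute $\xi=\cot\psi$ and $\eta=\cot\psi'$. Put $x=1-\frac32\sin^2\psi$ and $x'=1-\frac32\sin^2\psi'$. Then
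$$|G|\sin\psi\sin\psi'=\tfrac2{\sqrt3}\sqrt{1-xx'},\qquad\tau=\frac{(1-x)(1-x')}{3(1-xx')}.$$
Now take $\psi,\psi'$ independent and uniform on $(0,\pi)$. With $(c)_n$ denoting the rising factorial, the binomial series gives
$$3^iT_i=\mathbb E\big[(1-x)^i(1-x')^i(1-xx')^{1/2-i}\big]=\sum_{n\ge0}\frac{(i-\frac12)_n}{n!}\Big(\mathbb E[x^n(1-x)^i]\Big)^2.\tag{11}$$
Termwise integration is valid. For $i=0$ the binomial coefficients are absolutely summable. For $i\ge1$ the function $(1-x)^i(1-x')^i(1-|xx'|)^{1/2-i}$ is bounded on $[-\frac12,1)^2$.

The moments $k_n=\mathbb Ex^n$ have generating function $((1-z)(1+z/2))^{-1/2}$. Thus $k_0=1$ and
$$(n+1)k_{n+1}=\tfrac{2n+1}4k_n+\tfrac n2k_{n-1}.\tag{12}$$
By (11), $T_0=1-\sum_{n\ge1}\ell_n$, where $\ell_n=\big|\binom{1/2}n\big|k_n^2$. The recurrence gives:

| $n$ | $k_n$ (rounded) | lower bound for $10^7\ell_n$ |
|---|---|---|
| 1 | 0.2500000 | 312500 |
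| 2 | 0.3437500 | 147705 |
| 3 | 0.2265625 | 32081 |
| 4 | 0.2280273 | 20311 |
| 5 | 0.1932373 | 10210 |
| 6 | 0.1835785 | 6911 |
| 7 | 0.1680489 | 4550 |
| 8 | 0.1590885 | 3313 |
| 9 | 0.1498135 | 2448 |
| 10 | 0.1427512 | 1889 |
| 11 | 0.1362283 | 1486 |
| 12 | 0.1307037 | 1197 |

For $i\ge1$, all terms of (11) are nonnegative, and $\mathbb E[x^n(1-x)^i]=\sum_j(-1)^j\binom ijk_{n+j}$. Keeping only the terms $n\le6$ gives
$$3T_1>0.57245,\qquad9T_2>0.80969,\qquad27T_3>1.5248.$$
These imply the three lower bounds.

For $T_0$ we also need the tail. Let $r_n=k_n/k_{n-1}$. We claim that
$$\frac{2n-1}{2n}\le r_n\le\frac{2n}{2n+1}\qquad(n\ge12).$$
This holds for $r_{12}=0.9594\ldots$. If it holds for $n$, then (12) gives
$$\frac{2n+1}{2n+2}\le r_{n+1}=\frac{2n+1}{4(n+1)}+\frac n{2(n+1)r_n}\le\frac{8n^2-1}{4(n+1)(2n-1)}\le\frac{2n+2}{2n+3}.$$
The last inequality is equivalent to $2n\ge5$, so the claim follows by induction.

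Consequently, for $n\ge12$,
$$\frac{\ell_{n+1}}{\ell_n}\ge\frac{(2n-1)(2n+1)^2}{(2n+2)^3}\ge\frac{2n-2}{2n+3}.$$
This says that $3\ell_n\ge(2n+1)\ell_n-(2n+3)\ell_{n+1}$. Since $n\ell_n\to0$, summation gives $\sum_{n\ge12}\ell_n\ge\frac{25}3\ell_{12}$. Hence
$$T_0\le1-(543404+9975)\cdot10^{-7}<0.94467.\qquad∎$$

### 5.3. Conclusion

By (10) and Lemmas 6 and 7,
$$225\,\mathcal L(\mathcal Cs)\le232.374\,T_0-64.729\,T_1-33.480\,T_2-4.218\,T_3<203.916.$$
Since $\sqrt3\pi^2/16<1.0684161$, equation (7) gives $\int hs\,d\sigma<0.9683$. Lemma 1, inequality (6) and Lemma 4 now give
$$\mu<4\cdot\frac{0.9683^5}{0.9608^4}<3.996.$$
This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Use the Frobenius norm on real and complex matrices. Consider the complex cone
$$W=\{xy^T:\ x\in\mathbb C^k\setminus0,\ \ y\in\mathbb C^l\setminus0,\ \ x^Tx=y^Ty=0\}.$$
Its projectivization is the Segre image of a product of smooth quadrics of dimensions $k-2$ and $l-2$. It therefore has degree $\delta=4\binom{k+l-4}{k-2}$.

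The set $W_1$ of unit vectors in $W$ has real dimension $d=2(k+l)-7$. By Wirtinger's theorem, a complex projective variety has volume equal to its degree times the volume of a linear space of the same dimension [M, §5C]. Lifting along the Hopf fibration gives $\operatorname{vol}W_1=\delta\operatorname{vol}S^d$.

Let $\Sigma$ be the set of unit matrices representing points of $\mathcal E_{k,l}$. We claim that $T\mapsto\sqrt2\operatorname{Re}T$ is a two-to-one local isometry from $W_1$ onto $\Sigma$.

A tangent vector to $W$ at $xy^T$ has the form $\dot T=\dot xy^T+x\dot y^T$, with $x^T\dot x=y^T\dot y=0$. Hence $\operatorname{tr}(\dot T\dot T^T)=0$, which implies $\|\sqrt2\operatorname{Re}\dot T\|=\|\dot T\|$. This applies in particular to $\dot T=T$. So the map is an isometric immersion into the unit sphere.

The real and imaginary parts of an isotropic vector are orthogonal and of equal length. Therefore
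$$\operatorname{Re}(xy^T)=\operatorname{Re}x\,(\operatorname{Re}y)^T-\operatorname{Im}x\,(\operatorname{Im}y)^T$$
has rank two and equal nonzero singular values. Its column space is spanned by $\operatorname{Re}x$ and $\operatorname{Im}x$.

Conversely, the complexified column space of any $E\in\Sigma$ contains exactly two isotropic lines. For a generator $x$ of either line, there is a unique $y$ with $\sqrt2\operatorname{Re}(xy^T)=E$. This $y$ is isotropic because the nonzero singular values of $E$ are equal. The claim follows.

Thus $\operatorname{vol}\Sigma=\frac\delta2\operatorname{vol}S^d$. By the integral geometry formula [H, Theorem 3.8 and Corollary 3.9], the expected number of intersection points is
$$\frac{\operatorname{vol}\mathcal E_{k,l}}{\operatorname{vol}\mathbb{RP}^d}=\frac{\operatorname{vol}\Sigma}{\operatorname{vol}S^d}=\frac\delta2=2\binom{k+l-4}{k-2}.\qquad∎$$

In particular, the number 4 in [BFSS] is half the degree of the Segre product of two conics.

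## References

- [BFSS] P. Breiding, S. Fairchild, P. Santarsiero, E. Shehu, *Average degree of the essential variety*, arXiv:2212.01596.
- [D] M. Demazure, *Sur deux problèmes de reconstruction*, INRIA Research Report 882, 1988.
- [H] R. Howard, *The kinematic formula in Riemannian homogeneous spaces*, Mem. Amer. Math. Soc. 106 (1993), no. 509.
- [M] D. Mumford, *Algebraic Geometry I: Complex Projective Varieties*, Springer, 1976.
- [S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
- [V] R. A. Vitale, *Expected absolute random determinants and zonoids*, Ann. Appl. Probab. 1 (1991), 293–300.
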